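\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\bK}{\mathbf K}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\Top}{\operatorname{Top}}
\newcommand{\Sign}{\operatorname{Sign}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\fr}{\mathrm{free}}
\newcommand{\all}{\mathrm{all}}

\begin{document}
\title{Controlled torsion and stably trivial $G$-smoothings}
\author{Claude}
\date{Autonomous unpublished manuscript}

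\begin{abstract}
Wang showed that certain semifree actions of odd order cyclic groups with aspherical fixed sets have infinitely many $G$-smoothings which become trivial after multiplying by $\R$.
We use controlled Whitehead torsion to extend this to actions of arbitrary finite groups, with no hypothesis on fundamental groups.
Under gap and dimension conditions, the resulting homological criterion is necessary as well as sufficient.
For semifree actions of odd order cyclic groups satisfying these conditions, we also determine exactly when infinitely many smoothings become trivial after multiplying by some representation.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $G$ is a finite group and $X$ is a compact smooth $G$-manifold.
A \emph{$G$-smoothing} of $X$ is a $G$-homeomorphism $f:Y\to X$ whose domain is a smooth $G$-manifold.
We call $f_0$ and $f_1$ \emph{isotopic} if $f_0$ can be deformed through $G$-homeomorphisms to $f_1\circ d$ for some $G$-diffeomorphism $d$, and we count smoothings up to isotopy.
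A smoothing $f$ is \emph{stably trivial} if $f\times\id_\rho$ is isotopic to the identity of $X\times\rho$ for some representation $\rho$.
It is \emph{$\R^k$-trivial} if $\rho$ can be taken to be the trivial representation $\R^k$, and \emph{$\R^\infty$-trivial} if this holds for some $k$.

In the absence of a group action, a closed manifold of dimension at least $5$ has finitely many smoothings and only the standard one is stably trivial \cite{KS}.
Schultz \cite{Schultz} and Wang \cite{WangChern} found infinite families of $G$-smoothings by varying the normal bundle of the fixed set.
Wang \cite[Theorem 1.1]{Wang} then found infinite families which are $\R$-trivial.
In that theorem, $G$ is cyclic of odd order at least $5$ and acts semifreely.
A component $M$ of $X^G$ is assumed to be closed, aspherical and $\pi_1$-injective, and $\pi_1M$ and $\pi_1X$ are assumed to satisfy the $K$-theoretic Farrell--Jones conjecture.
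Finally, either $\dim M$ is odd, or $H^2(M;\Q)\ne0$ and one prime factor of $|G|$ has odd order modulo another.

The hypotheses on fundamental groups are needed there because the smoothings are distinguished in an ordinary Whitehead group.
We distinguish them in a controlled Whitehead group instead.
This removes those hypotheses, allows general actions and leads to a converse.

By a \emph{stratum} we mean a component $Z$ of $X^H$ for some subgroup $H$, possibly trivial.
Let $Z_s$ be the union of the strata properly contained in $Z$, and call $Z$ \emph{minimal} if $Z_s=\emptyset$.
The \emph{weak gap condition} says that each $Z_s$ has codimension at least $3$ in $Z$.
Let $\Gamma_Z$ be the stabilizer of $Z$ modulo its pointwise stabilizer.
This group acts freely on $Z\setminus Z_s$.

For $m>1$, consider the following rational representations of $(\Z/m)^\times$:
\[
U_m=\Z[\zeta_m]^\times\otimes\Q,\qquad
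P_m=\Q\{\text{primes of }\Z[\zeta_m]\text{ dividing }m\}/(\text{their sum}).
\]
Write $P_m^{\pm}$ for the eigenspaces of complex conjugation.
Then $U_m\neq0$ exactly when $m\notin\{2,3,4,6\}$, and $P_m^+\ne0$ exactly when $m$ is not a prime power.
A \emph{triple} $(Z,C,F)$ consists of a stratum $Z$, a cyclic subgroup $C\le\Gamma_Z$ of order $m>1$ and a component $F$ of $Z^C$.
Let $N\le\Gamma_Z$ consist of the elements which normalize $C$ and preserve $F$.
It acts on $H_2(F;\Q)$, and on $U_m$ and $P_m$ through $\operatorname{Aut}(C)=(\Z/m)^\times$.
Set
\[
r(Z,C,F)=\begin{cases}
\dim\big(U_m\oplus (H_2(F;\Q)\otimes P_m^-)\big)^N&\dim F\text{ odd},\\
\dim\big(H_2(F;\Q)\otimes P_m^+\big)^N&\dim F\text{ even}.
\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $G$ be a finite group and let $X$ be a compact smooth $G$-manifold.
\begin{enumerate}
\item Suppose $r(Z,C,F)>0$ for some triple such that the component of $Z_s$ containing $F$ has codimension at least $3$ in $Z$.
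Then $X$ has infinitely many $\R$-trivial $G$-smoothings.
\item Suppose $X$ is closed and satisfies the weak gap condition, no stratum has dimension $4$, and the strata of dimension $3$ are minimal.
If $r(Z,C,F)=0$ for every triple, then $X$ has only finitely many $\R^\infty$-trivial $G$-smoothings.
\end{enumerate}
\end{theorem}

Part (2) fails if nontrivial representations $\rho$ are allowed.
For the actions considered by Wang, we determine what else can happen.
Let $G$ be cyclic of odd order $m$, acting semifreely, and let $M$ be a closed component of $X^G$ of codimension $2k$.
Let $\Lambda$ contain one member of each conjugate pair of faithful characters of $G$.
The normal bundle of $M$ splits as $\nu=\bigoplus_{\lambda\in\Lambda}\nu_\lambda$, where $\nu_\lambda$ is complex of rank $k_\lambda\ge0$.
The mapping torus of an equivariant automorphism of $\nu$ is a bundle over $M\times S^1$.
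Integrating the Chern characters of its summands and its Euler class over $S^1$ gives a vector in
\[
H^{\mathrm{odd}}(M;\Q)^\Lambda\oplus H^{2k-1}(M;\Q).
\]
Let $\mc E\subseteq\Q^\Lambda$ be the space of functions $u$ on the faithful characters satisfying $u(\bar\lambda)=-u(\lambda)$ and $u(\lambda^2)=u(\lambda)$.
Define $\ell(M)$ to be the codimension of the subspace spanned by these vectors and by $H^1(M;\Q)\otimes\mc E$.

Since $BU(n)$ is rationally a product of Eilenberg--MacLane spaces, $\ell(M)$ is determined by the ring $H^*(M;\Q)$, the $k_\lambda$ and the rational Chern classes of the $\nu_\lambda$.
In terms of Betti numbers,
\begin{equation}\label{eq:ell}
\ell(M)\le b_{2k-1}(M)+\sum_{\lambda\in\Lambda}\sum_{j>k_\lambda}b_{2j-1}(M),
\end{equation}
with equality if $b_1(M)=0$ or if $-1$ is a power of $2$ modulo $m$.

\begin{theorem}\label{thm:cyclic}
Let $G$ be cyclic of odd order $m>1$ and let $X$ be a compact, connected, smooth, semifree $G$-manifold.
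Then $X$ has infinitely many stably trivial $G$-smoothings if some closed component $M$ of $X^G$ of codimension at least $3$ satisfies one of the following:
\begin{enumerate}
\item $\dim M$ is odd and $m\ge5$;
\item $\dim M$ is even, $H^2(M;\Q)\ne0$ and $m$ is not a prime power;
\item $\ell(M)>0$.
\end{enumerate}
Conversely, suppose $X$ is closed, $X^G$ has codimension at least $3$, and neither $X$ nor any component of $X^G$ has dimension $4$.
If no component satisfies (1), (2) or (3), then $X$ has only finitely many stably trivial $G$-smoothings.
\end{theorem}

\begin{remark}
Wang's theorem is stated for fixed sets of codimension at least $2$, but its proof uses the weak gap condition.
For the existence statement we need codimension at least $3$ only along $M$.
The condition on prime factors in \cite{Wang} comes from the $-1$-eigenspace of the involution on $K_{-1}(\Z[G])$.
It is the $+1$-eigenspace which matters when $\dim M$ is even, and this is why case (2) includes orders such as $m=15$.
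\end{remark}

\begin{remark}
Some restriction in dimension $4$ is unavoidable.
The exotic $K3$ surfaces give infinitely many $\R$-trivial $\Z/2$-smoothings of $K3\times S^V$ for any representation sphere $S^V$, although every $r(Z,C,F)$ is zero.
We do not prove a converse in the presence of gaps of codimension $1$ or $2$.
For nontrivial $\rho$, we prove one only in the setting of Theorem \ref{thm:cyclic}.
\end{remark}

\begin{example}
Let any finite group act semifreely and let $M$ be a fixed component of codimension at least $3$.
Theorem \ref{thm:main}(1) applies if $\dim M$ is odd and the Whitehead group of $G$ is infinite.
It also applies if $\dim M$ is even, $b_2(M)\ne0$ and $G$ has an element whose order is not a prime power.
In particular, it applies to semifree linear actions of $\Z/5$ on $S^7$ with fixed set $S^3$, and of $\Z/6$ on $S^6$ with fixed set $S^2$.
\end{example}

\begin{example}
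Let $M$ be closed and connected, of odd dimension at least $3$, and let $G$ permute the factors of $X=\prod_GM$.
If $G$ has a cyclic quotient $G/H$ of order $5$ or at least $7$, then Theorem \ref{thm:main}(1) applies to the triple $(X^H,G/H,M)$.
\end{example}

\begin{example}
Let $p$ be an odd prime and let $M$ be closed and connected, of dimension $n\ge2$ with $n\ne4$.
For the permutation action of $\Z/p$ on $M^{\times p}$, every $k_\lambda$ equals $n$, so $\ell(M)=0$.
There are infinitely many stably trivial smoothings if and only if $n$ is odd and $p\ge5$.
\end{example}

\begin{example}
Let $\Z/3$ act linearly on $S^{n+2k}$ with fixed set $S^n$, where $n$ is odd and $k\ge2$.
Only finitely many smoothings are $\R^\infty$-trivial.
By \eqref{eq:ell}, infinitely many are stably trivial exactly when $n\ge2k-1$.
\end{example}

The role of lower $K$-theory in comparing structures on stratified spaces was discovered by Anderson--Hsiang \cite{AH77,AH80}, and was developed for group actions by Madsen--Rothenberg \cite{MR88}.
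The relation between controlled torsion and topologically trivial equivariant $h$-cobordisms is due to Steinberger--West \cite{SW,Steinberger}.
Our construction adapts the swindle in \cite{Wang}.
Detecting an $h$-cobordism, modulo doubles, by the torsion of the map between its ends is an instance of the transfer argument in \cite[Section 1.5]{WW01}.

\subsection{Outline}
Section \ref{sec:background} collects background and defines the controlled torsion of a smoothing.
Section \ref{sec:construction} constructs smoothings with prescribed torsion.
In Section \ref{sec:assembly}, we compute the controlled Whitehead group rationally and prove Theorem \ref{thm:main}(1).
Section \ref{sec:finite} proves Theorem \ref{thm:main}(2), and Section \ref{sec:rho} proves Theorem \ref{thm:cyclic}.
The appendix contains two computations with cyclotomic fields.

\section{Background}\label{sec:background}

\subsection{Equivariant Smoothing Theory}
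The first result we need is Siebenmann's deformation theorem \cite{Siebenmann}, applied to the orbit space and lifted; see also \cite{LR}.

\begin{theorem}\label{thm:deform}
Let $Y$ be a smooth $G$-manifold.
\begin{enumerate}
\item If $Y$ is compact, a $G$-homeomorphism of $Y$ sufficiently close to the identity is joined to the identity by a small $G$-isotopy.
\item Given a $G$-isotopy of $Y$ starting at the identity and a compact set $K$, there is a compactly supported such isotopy which agrees with it near $K$.
\end{enumerate}
\end{theorem}

Both statements hold relative to an invariant union $\Sigma$ of minimal strata.
Indeed, families of isotopies of $\Sigma$ extend over a tubular neighborhood.
In (1), the isotopy restricts on $\Sigma$ to a small loop, which is contractible by \cite{EK}.
In (2), it restricts to an isotopy supported away from $K$.
In either case the restriction can be extended and cancelled.

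\begin{theorem}[Lashof--Rothenberg \cite{LR}]\label{thm:LR}
Let $Y$ be a locally linear $G$-manifold without boundary whose strata have dimension at least $5$.
Taking tangent bundles is a bijection from isotopy classes of $G$-smoothings of $Y$ to equivalence classes of reductions of the tangent microbundle $\tau Y$ to a $G$-vector bundle.
\end{theorem}

We also use ordinary smoothing theory \cite{KS}.
Smoothings are unique up to isotopy in dimensions at most $3$.
In dimensions at least $5$ they are classified, relative to a smoothed boundary, by stable reductions.
The homotopy groups of $\Top/O$ are finite.

\subsection{Controlled Whitehead Torsion}
Let $\Gamma$ be a finite group and let $B$ be a compact $\Gamma$-polyhedron with an invariant metric.
Write $H^\Gamma_*(B;\bK)$ for the homology theory of Davis--L\"uck \cite{DL} whose value on $\Gamma/H$ is the nonconnective $K$-theory $K_*(\Z[H])$.
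The groups $K_q(\Z[H])$ are finitely generated for $q\le1$ and vanish for $q\le-2$, and $\tilde K_0(\Z[H])$ is finite \cite{Bass,CarterLower}.

A \emph{geometric module} over $B$ is the $\Z[\Gamma]$-module spanned by a finite free $\Gamma$-set with an equivariant map to $B$.
The \emph{radius} of a homomorphism is the largest distance between basis elements joined by a nonzero matrix entry.
Let $\mc A(B)$ be the additive category of sequences of geometric modules.
Its morphisms are sequences of homomorphisms with radii tending to $0$, modulo those which are eventually zero.
For an abelian group $A$, put $A^\natural=\prod_{\mathbb N}A/\bigoplus_{\mathbb N}A$.
This is an exact functor of $A$, and we identify $A$ with the constant sequences.
The next proposition is a form of Quinn's description of controlled $K$-theory \cite{Ends2}.
We give a proof because we need its naturality.

\begin{prop}\label{prop:homology}
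There is an isomorphism $K_q(\mc A(B))\cong H_q^\Gamma(B;\bK)^\natural$ which is natural in $B$ and in injective reindexings of sequences.
\end{prop}
\begin{proof}
Given a homotopy $h_t:B\to B'$, let $\Phi$ send $(E_i)_i$ to $(\bigoplus_{j=1}^i(h_{j/i})_*E_i)_i$.
Shifting $j$ by one gives a natural isomorphism $(h_0)_*\oplus\Phi\cong\Phi\oplus(h_1)_*$.
So $K_*(\mc A(-))$ is homotopy invariant.

Let $B_1\subseteq B$ be an invariant subpolyhedron.
The objects whose supports approach $B_1$ form a full subcategory equivalent to $\mc A(B_1)$.
Splitting off the basis elements within $\ep_i$ of $B_1$, for sequences $\ep_i\to0$, defines a Karoubi filtration.
If $B=B_1\cup B_2$, then $\mc A(B_2)/\mc A(B_1\cap B_2)\to\mc A(B)/\mc A(B_1)$ is an equivalence, since points close to both $B_1$ and $B_2$ are close to $B_1\cap B_2$.
By \cite{CP}, the functor $K(\mc A(-))$ is excisive.
It is therefore the homology theory determined by its restriction to orbits \cite[Section 6]{DL}.

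Let $\mc F(\Gamma/H)$ be the category of geometric modules over $\Gamma/H$ and morphisms of radius zero.
Its $K$-theory is $\bK(\Gamma/H)$, and $\mc A(\Gamma/H)\simeq\operatorname{colim}_n\prod_{i\ge n}\mc F(\Gamma/H)$.
Nonconnective $K$-theory commutes with filtered colimits and with products of additive categories \cite{Carlsson,KW}.
The homology of a finite complex commutes with the same operations on its coefficients.
The result follows.
\end{proof}

Fix a finite connected graph $E$ with a free $\Gamma$-action and define the finitely generated group
\[
\Wh(B)=\operatorname{coker}\big(H_1^\Gamma(B\times E;\bK)\to H_1^\Gamma(B;\bK)\big).
\]
It vanishes when $B$ is free.

\begin{lemma}
The quotient of $K_1(\mc A(B))$ by the classes of signed permutations is $\Wh(B)^\natural$.
\end{lemma}
\begin{proof}
The group $H_1^\Gamma(B\times E;\bK)=H_1((B\times E)/\Gamma;K(\Z))$ is generated by the images of finitely many circles.
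For a circle, the Mayer--Vietoris sequence gives $K_1(\mc A(S^1))=(\Z/2\oplus\Z)^\natural$, where the second coordinate is the net rank carried across a point.
Every element is represented by signs and sums of small rotations.
So the image of $K_1(\mc A(B\times E))$ consists of classes of signed permutations.

Conversely, let $\sigma$ be a signed permutation of a basis $S$.
For $n$ odd, let $\sigma'$ act on $S\times\{1,\dots,n\}$ by $(s,j)\mapsto(s,j+1)$ for $j<n$ and $(s,n)\mapsto(\sigma s,1)$.
It differs from $\sigma\oplus\id$ by an $n$-cycle, which is a commutator of permutations of radius zero.
Map $S$ equivariantly to $E$, and spread the points $(s,j)$ along a path from the image of $s$ to that of $\sigma s$.
For large $n$, this lifts $\sigma'$ to $B\times E$ with an arbitrarily small increase in radius.
\end{proof}

Consider a sequence $g_i$ of maps of compact polyhedral $\Gamma$-pairs of bounded dimension, with free action off the subpolyhedra and with control maps from the targets to $B$.
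Suppose $g_i$ is an equivariant $\delta_i$-equivalence of pairs over $B$, where $\delta_i\to0$.
Triangulations of mesh tending to $0$ give a chain equivalence of relative chain complexes in $\mc A(B)$.
A contraction of its mapping cone gives an isomorphism from the odd part to the even part.
A nonzero term in the determinant of the induced map on coinvariants gives an equivariant bijection of bases of no larger radius.
So the sequence has a torsion in $\Wh(B)^\natural$.

We use the standard properties of controlled torsion \cite{Chapman,RY}.
It is invariant under subdivision, and under homotopies and changes of control map whose sizes tend to $0$.
It satisfies the composition and sum formulas.
It vanishes for the inclusion of an end of a product whose lines have diameters tending to $0$.
The torsion of $(g_i\times\id_{S^1})$ over $B\times S^1$ is zero, since the contributions of the vertices and edges of $S^1$ cancel.
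Smooth $G$-manifolds are always given smooth equivariant triangulations \cite{Illman}.

Suppose a single map $g$ is a $\delta$-equivalence for every $\delta>0$.
The torsion of the sequence $(g,g,\dots)$ is invariant under the shift, so it is a constant $\tau(g)\in\Wh(B)$.

\begin{lemma}\label{lem:diagonal}
If each $g_i$ is a $\delta$-equivalence for every $\delta>0$, then the torsion of the sequence $(g_i)$ is the class of $(\tau(g_i))_i$.
\end{lemma}
\begin{proof}
Index by pairs $(i,j)$, using $g_i$ at a scale finer than $1/(i+j)$.
The torsion of this family is represented by elements $a_{ij}\in\Wh(B)$.
Restricting to the $i$-th row shows that $a_{ij}=\tau(g_i)$ for large $j$.
Choose such a $j$ for each $i$ and restrict to the chosen pairs.
\end{proof}

Let $Z$ be a stratum of $X$ and take $\Gamma=\Gamma_Z$.
For a smoothing $f$, define $\tau_Z(f)\in\Wh(Z)$ to be the torsion of $f:(f^{-1}Z,f^{-1}Z_s)\to(Z,Z_s)$.

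A \emph{concordance} from $f_0$ to $f_1$ is a smooth $G$-cobordism $(W;Y_0,Y_1)$ with a $G$-homeomorphism $W\to X\times I$ extending $f_0$ and $f_1$.
We use the projection to $X$ as a control map.
The inclusions of $Y_0$ and $Y_1$, restricted to the pairs lying over $(Z,Z_s)$, have torsions $\alpha_Z(W)$ and $\beta_Z(W)$ in $\Wh(Z)$.
These are additive when concordances are stacked, and
\begin{equation}\label{eq:difference}
\tau_Z(f_1)-\tau_Z(f_0)=\beta_Z(W)-\alpha_Z(W).
\end{equation}

\begin{lemma}\label{lem:isotopy}
The concordance $Y\times I$ defined by an isotopy has $\alpha_Z=\beta_Z=0$.
Hence $\tau_Z$ is an isotopy invariant.
\end{lemma}
\begin{proof}
If $I_i\subseteq I$ are intervals whose lengths tend to $0$, the lines of $Y\times I_i$ have diameters tending to $0$ over $X$.
By Lemma \ref{lem:diagonal}, $\alpha_Z$ and $\beta_Z$ vanish on all sufficiently short intervals.
Now use additivity.
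\end{proof}

Suppose $B$ maps equivariantly to $Z$.
Dualizing modules with coefficients in the orientation system of $Z$ gives an involution $D$ on $K_*(\mc A(B))$.
On $K_1$, it takes a matrix to the inverse of its twisted conjugate transpose.
The proof of Proposition \ref{prop:homology} respects this duality.
So $D$ is induced by an involution of the homology theory on spaces over $Z$.
On an orbit $\Gamma/H$, this is the duality of $K_*(\Z[H])$ twisted by the orientation character of $H$.
We put
\[
J=(-1)^{\dim Z}D:\Wh(B)\to\Wh(B).
\]

\subsection{Controlled $h$-Cobordisms}
A map $p:V\to B$ is \emph{$(\delta,1)$-connected} if, for every map of a $2$-complex to $B$, every lift on a subcomplex extends to a lift up to distance $\delta$.
A \emph{controlled $h$-cobordism} over $B$ will mean a sequence of compact smooth free $\Gamma$-cobordisms $(V_i;Q_i,Q_i')$, with product structures along $\partial Q_i$ and equivariant maps $p_i:V_i\to B$, such that the following hold for some $\delta_i\to0$:
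\begin{itemize}
\item $p_i$ is $(\delta_i,1)$-connected;
\item $V_i$ deformation retracts equivariantly to each end with tracks of diameter less than $\delta_i$;
\item the product lines along $\partial Q_i$ have diameter less than $\delta_i$.
\end{itemize}

\begin{theorem}[Quinn \cite{Ends1,Ends2,QuinnGA}; see also \cite{Chapman}]\label{thm:hcob}
Suppose all $Q_i$ have the same dimension $d\ge5$.
\begin{enumerate}
\item If the torsion $\tau(V,Q)\in\Wh(B)^\natural$ vanishes, then for large $i$ the given product structures extend to smooth equivariant product structures on $V_i$ whose diameters tend to $0$.
\item Given free $\Gamma$-manifolds $Q_i$ with $(\delta_i,1)$-connected maps to $B$, where $\delta_i\to0$, every element of $\Wh(B)^\natural$ is the torsion of a controlled $h$-cobordism on $(Q_i)$.
\end{enumerate}
\end{theorem}

This is the controlled $h$-cobordism theorem for the manifolds $V_i/\Gamma$, whose local fundamental groups are the isotropy groups of $B$.
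The hypothesis of (1) says that the torsion matrices are stably products of a bounded number of elementary block matrices and a signed permutation, all with radii tending to $0$.

Suppose also that $B\subseteq Z$, that $\dim Z=d$ and that the orientation system of $V_i$ is pulled back from $Z$.
Turning a fine handle decomposition upside down dualizes its chain complex.
As in \cite[Section 10]{Milnor}, this gives
\begin{equation}\label{eq:duality}
\tau(V,Q')=-J\tau(V,Q).
\end{equation}

\section{The Construction of Smoothings}\label{sec:construction}

We attach an $h$-cobordism to $X$ near $Z_s$, and then remove it topologically by pushing it into $Z_s$.

\begin{prop}\label{prop:swindle}
Let $Z$ be a stratum of dimension at least $5$.
Let $S$ be a $\Gamma_Z$-invariant union of components of $Z_s$ which has codimension at least $3$ in $Z$, and let $a$ lie in the image of $\Wh(S)\to\Wh(Z)$.
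There is a concordance $W$ from the identity of $X$ to a smoothing $f$ such that:
\begin{enumerate}
\item $\alpha_Z(W)=a$ and $\beta_Z(W)=-Ja$;
\item $W$ is the identity concordance over $\partial X$ and over every stratum which contains no translate of $Z$;
\item $f$ is $\R$-trivial.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{The tube.}
Blow up $Z$ along the strata contained in $S$, in order of increasing dimension.
A collar of the new boundary gives a compact free $\Gamma_Z$-manifold $Q$, a map $q:Q\to S$ and a smooth embedding of $Q\times[0,\infty)$ in $Z\setminus Z_s$.
Its image is a deleted neighborhood of $S$, and $(x,t)\to q(x)$ uniformly as $t\to\infty$.
A $2$-complex can be pushed off $S$ by general position, so $q$ is $(\delta,1)$-connected for every $\delta$.

Let $\xi$ be the restriction to $Q$ of the normal bundle of $Z$ in $X$.
Thicken $Q\times[0,\infty)$ to a tube $D\xi\times[0,\infty)\subseteq X$ whose radius tends to $0$.
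If the tube is thin enough, its distinct translates are disjoint and meet only strata which contain a translate of $Z$.
We work on one tube and extend by equivariance.
All choices are taken to be products near $\partial X$.

Let $V$ be an equivariant $h$-cobordism on $Q\times[0,1]$ which is a product along its sides.
Extend $\xi$ over $V$ using a retraction.
Attach the disk bundle of radius $\frac12$ over $V$ to the top of $(D\xi\times[0,1])\times I$ and round corners.
Call the resulting cobordism $e(V)$.
When $V$ is the product, we identify $e(V)$ with the product once and for all, preserving the coordinate in $Q\times[0,1]$.
Then every $e(V)$ is a product along its sides, and $e$ commutes with placing cobordisms side by side.
We denote this operation by $+$.

An isomorphism $V\to V'$ relative to the bottom and sides is covered by a bundle isomorphism relative to the same set, because $V$ deformation retracts to that set.
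It therefore induces an isomorphism $e(V)\to e(V')$ with the same control over $S$.

\emph{The swindle.}
Lift $a$ to $\Wh(S)$.
By Theorem \ref{thm:hcob}(2), there are controlled $h$-cobordisms $(V_i)$ and $(V_i')$ on $Q\times[0,1]$ over $S$ with constant torsions $a$ and $-a$.
By Theorem \ref{thm:hcob}(1), both $V_i+V_i'$ and $V_i'+V_{i+1}$ have product structures for large $i$, with diameters tending to $0$.
Place $e(V_i)$ over the part $[2i,2i+1]$ of the tube and $e(V_i')$ over $[2i+1,2i+2]$.
For large $n$, let $W_n$ be the smooth cobordism obtained from $X\times I$ by inserting only $e(V_n)$.
Comparing the two groupings
\[
V_n+(V_n'+V_{n+1})+\cdots=(V_n+V_n')+(V_{n+1}+V_{n+1}')+\cdots
\]
gives a $G$-diffeomorphism
\[
\Psi_n:W_n\setminus(GS\times I)\to(X\setminus GS)\times I.
\]
It is the identity on the bottom, over $\partial X$, and outside the part $[2n,\infty)$ of the tubes.
Within the tubes, it changes the coordinate $t$ by at most $4$, and the coordinate in $S$ by an amount tending to $0$ as $t\to\infty$.
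So $\Psi_n$ extends to a homeomorphism after each line $\{x\}\times I$ with $x\in GS$ is collapsed to a point in the source and in the target.

To undo the collapse, attach a collar $X\times[-1,0]$ below both cobordisms.
Choose an invariant function $\eta:X\to[0,1]$ which vanishes exactly on $GS$ and equals $1$ where $e(V_n)$ was inserted.
The collapsed version of $X\times[-1,1]$ is homeomorphic to $\{(x,t):-1\le t\le\eta(x)\}$, and hence to $X\times[-1,1]$ by rescaling each line.
The same formula applies to $W_n$.
Conjugating $\Psi_n$ by these homeomorphisms makes $W_n$ a concordance from the identity to a smoothing $f_n:Y_n\to X$.
It satisfies (2).

\emph{The torsion.}
On $e(V_n)$, the control map of this concordance differs from the control map to $S$ by an amount tending to $0$.
Elsewhere, $W_n$ is a product whose lines have diameters tending to $0$.
By the sum formula and \eqref{eq:duality}, the sequences of inclusions of the two ends of $W_n$ have torsions $a$ and $-Ja$ over $Z$.
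Lemma \ref{lem:diagonal} gives (1) for all large $n$.

\emph{Stabilization.}
The controlled $h$-cobordism $(V_n\times S^1)$ over $S\times S^1$ has torsion zero, so it has product structures with diameters tending to $0$.
Applying $e$ gives $G$-diffeomorphisms $Y_n\times S^1\to X\times S^1$ whose distance from $f_n\times\id$ tends to $0$.
By Theorem \ref{thm:deform}(1), $f_n\times\id_{S^1}$ is isotopic to a diffeomorphism for large $n$.
Lifting the isotopy to $X\times\R$ proves (3).
\end{proof}

\section{Control and Assembly}\label{sec:assembly}

Fix a stratum $Z$ and write $\Gamma=\Gamma_Z$.
We first check that all controlled torsion comes from $Z_s$.

\begin{lemma}\label{lem:onto}
The map $\Wh(Z_s)\to\Wh(Z)$ is surjective.
\end{lemma}
\begin{proof}
Let $x\in H_1^\Gamma(Z;\bK)$.
The cells of $(Z,Z_s)$ are free and $E$ is connected, so the image of $x$ in $H_1^\Gamma(Z,Z_s;\bK)$ lifts to some $y\in H_1^\Gamma((Z,Z_s)\times E;\bK)$.
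The augmentation shows that $H_0^\Gamma(Z_s\times E;\bK)=H_0(Z_s/\Gamma;\Z)$ injects into $H_0^\Gamma(Z_s;\bK)$.
Hence $\partial y=0$ and $y$ comes from $H_1^\Gamma(Z\times E;\bK)$.
Subtracting the image of such a class from $x$ leaves a class which comes from $Z_s$.
\end{proof}

\begin{prop}\label{prop:rank}
Let $B$ be either $Z$ or an invariant union of components of $Z_s$.
Then $\Wh(B)\otimes\Q\to\Wh(Z)\otimes\Q$ is injective.
The $+1$-eigenspace of $J$ on $\Wh(B)\otimes\Q$ has dimension $\sum r(Z,C,F)$, summed over the $\Gamma$-orbits of pairs $(C,F)$ with $F\subseteq B$.
\end{prop}
\begin{proof}
For a cyclic group $C$, let $\theta_q(C)$ be the quotient of $K_q(\Z[C])\otimes\Q$ by the classes induced from proper subgroups.
It is canonically a direct summand.
L\"uck's equivariant Chern character \cite{LuckChern}, together with Artin induction, gives a natural isomorphism
\begin{equation}\label{eq:chern}
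H_n^\Gamma(B;\bK)\otimes\Q\cong\bigoplus_{(C)}\bigoplus_{p+q=n}\big(H_p(B^C;\Q)\otimes\theta_q(C)\big)_{N_\Gamma C},
\end{equation}
where $(C)$ runs over conjugacy classes of cyclic subgroups.
The Atiyah--Hirzebruch spectral sequence collapses rationally, and the right side is its $E^2$-page.
On each cell, the identification is given by induction from $C$ to the isotropy group.

Take $n=1$.
The trivial subgroup contributes $H_1(B/\Gamma;\Q)$, which is exactly the image of the homology of $B\times E$.
By Lemma \ref{lem:cyclotomic}, an orbit of pairs $(C,F)$ with $|C|=m>1$ contributes
\[
\big(U_m\oplus (H_2(F;\Q)\otimes P_m)\big)_N.
\]
This proves the injectivity statement.

The involution acts on the spectral sequence, so the dimensions of its eigenspaces can be read from the $E^2$-page.
Induction commutes with duality.
On the summand of $(C,F)$, therefore, $D$ is the untwisted duality on $\theta_q(C)$ followed by the tensor product with $\Z^w$, where $w$ is the orientation character of $C$ on $TZ|_F$.
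A generator of $C$ fixes no nonzero vector normal to $F$, so its determinant is $(-1)^{\dim Z-\dim F}$.
If $w$ is nontrivial, the exact sequence $0\to\Z^w\to\Z[C/\ker w]\to\Z\to0$ shows that tensoring with $\Z^w$ acts as $-1$ on $\theta_q(C)$.
In all cases, $J$ is $(-1)^{\dim F}$ times the untwisted duality.
By Lemma \ref{lem:cyclotomic}, the latter is $-1$ on $U_m$ and complex conjugation on $P_m$.
Since invariants and coinvariants of $N$ agree rationally, the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $S$ be the $\Gamma$-orbit of the component of $Z_s$ containing $F$.
Since $r(Z,C,F)>0$, we have $|C|>2$ and $\dim F\ge1$.
If $F$ had codimension $3$ in $Z$, the hypothesis on $S$ would force $C$ to act freely on the normal $2$-sphere, which is impossible.
So $\dim Z\ge5$.

By Proposition \ref{prop:rank}, the image of $\Wh(S)$ contains an element $a$ such that $a+Ja$ has infinite order.
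For each integer $n$, Proposition \ref{prop:swindle} and \eqref{eq:difference} give an $\R$-trivial smoothing with $\tau_Z=-n(a+Ja)$.
No two of these are isotopic, by Lemma \ref{lem:isotopy}.
\end{proof}

\section{Finiteness}\label{sec:finite}

In this section, $X$ is closed and satisfies the weak gap condition.
We assume that $\Sigma$ is an invariant union of minimal strata which contains all strata of dimension at most $4$.
A smoothing or concordance is \emph{rel $\Sigma$} if it is a diffeomorphism over $\Sigma$ or $\Sigma\times I$, respectively.
An isotopy is rel $\Sigma$ if it is constant over $\Sigma$.

\subsection{Concordances}
Choose representatives $Z_1,\dots,Z_n$ for the orbits of strata, in order of increasing dimension.
Put $A_i=\Wh(Z_i)$, $A^i=\bigoplus_{j\ge i}A_j$ and $A=A^1$.
The invariants of Section \ref{sec:background} combine to give $\tau(f),\alpha(W),\beta(W)\in A$.
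The next lemma follows the proof of the isovariant $s$-cobordism theorem \cite[4.D]{LuckBook}, with control added.

\begin{lemma}\label{lem:product}
Let $W$ be a concordance rel $\Sigma$.
If $\alpha(W)\in A^i$, then $\beta_i(W)=-J\alpha_i(W)$.
If $\alpha(W)=0$, then the ends of $W$ are isotopic rel $\Sigma$.
\end{lemma}
\begin{proof}
Consider smooth invariant vector fields on $W$ which point inward along $Y_0$, point outward along $Y_1$ and equal $\partial/\partial t$ over $\Sigma$.
They are tangent to all strata.
Call such a field \emph{$\ep$-good} over a union of strata if all trajectories over that set run from $Y_0$ to $Y_1$ and have diameter less than $\ep$ in $X$.
We prove by induction that, if $\alpha(W)\in A^i$, then for every $\ep$ there is a field which is $\ep$-good over $G(Z_1\cup\dots\cup Z_{i-1})$.

Assume this for $i$ and let $Z=Z_i$.
If $Z\subseteq\Sigma$, then $A_i=0$ and there is nothing to do.
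Otherwise $\dim Z\ge5$.
Let $W_Z$ be the part of $W$ over $Z$.
An $\ep$-good field is good over $Z_s$.
By compactness, it carries a small regular neighborhood of $f_0^{-1}Z_s$ in $f_0^{-1}Z$ across $W_Z$ along lines of diameter less than $\ep$.
Removing the product swept out in this way leaves a compact free $\Gamma_Z$-cobordism $V_\ep$.

The part of $W_Z$ over $Z\setminus Z_s$ is homeomorphic over $Z$ to $(Z\setminus Z_s)\times I$.
It deformation retracts to $V_\ep$ with small tracks, preserving the ends.
By the weak gap condition, the inclusion $Z\setminus Z_s\to Z$ is $(\delta,1)$-connected for all $\delta$.
So the $V_{1/j}$ form a controlled $h$-cobordism over $Z$.
By the sum formula, its torsions at the two ends are $\alpha_i(W)$ and $\beta_i(W)$.
Now \eqref{eq:duality} gives the first assertion.

If $\alpha_i(W)=0$, Theorem \ref{thm:hcob}(1) lets us alter the field on the $V_{1/j}$, away from their sides, so that it becomes arbitrarily good over $Z$.
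The alteration extends to an invariant field on $W$ supported away from $\Sigma$ and from the earlier strata.
This completes the induction.

When $\alpha(W)=0$, the flows give $G$-diffeomorphisms $d:Y_0\to Y_1$ such that $f_1d$ is arbitrarily close to $f_0$ and agrees with it over $\Sigma$.
Theorem \ref{thm:deform}(1) finishes the proof.
\end{proof}

\begin{lemma}\label{lem:action}
The group $A$ acts on the isotopy classes of smoothings rel $\Sigma$, with $a\cdot f$ the far end of any concordance $W$ rel $\Sigma$ which starts at $f$ and has $\alpha(W)=a$.
The orbits are the concordance classes rel $\Sigma$.
\end{lemma}
\begin{proof}
Apply Proposition \ref{prop:swindle} and Lemma \ref{lem:onto} to the domain of $f$.
They give a concordance rel $\Sigma$ with $\alpha\in A^i$ and with any prescribed $i$-th component.
Stacking such concordances for $i=1,\dots,n$ realizes every $a\in A$.

Suppose $W$ and $W'$ start at $f$ and have the same $\alpha$.
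Choose $W^-$ starting at the far end of $W$ with $\alpha(W^-)=-\alpha(W)$.
By Lemma \ref{lem:product}, its far end is isotopic to $f$.
Follow $W^-$ by this isotopy and then by $W'$.
The result joins the far ends of $W$ and $W'$, and has $\alpha=0$ by Lemma \ref{lem:isotopy}.
So these ends are isotopic.
The remaining claims follow from additivity.
\end{proof}

\begin{prop}\label{prop:fibers}
A concordance class rel $\Sigma$ contains only finitely many isotopy classes with a given value of $\tau$.
If $r(Z,C,F)=0$ for all triples, it contains only finitely many isotopy classes in total.
\end{prop}
\begin{proof}
We make two observations.
First, for $a\in A^i$ and any $f$, Lemma \ref{lem:product} and \eqref{eq:difference} give
\[
\tau_i(a\cdot f)-\tau_i(f)=-(1+J)a_i.
\]
Second, let $x\in A_i$ and choose $W$ starting at $f$ with $\alpha(W)=x$.
Following $W$ by its reflection returns to $f$.
So the stabilizer of $f$ contains $\alpha(W)+\beta(W)$, which lies in $A^i$ and has $i$-th component $(1-J)x$.

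Suppose that infinitely many isotopy classes with the same $\tau$ lie in one $A^i$-orbit.
Let $f$ be one of them and write the others as $a\cdot f$ with $a\in A^i$.
By the first observation, $a_i\in\ker(1+J)$.
The group $\ker(1+J)/\im(1-J)$ is finitely generated of exponent at most $2$, so it is finite.
By the second observation, infinitely many of our classes lie in one $A^{i+1}$-orbit.
Since $A^{n+1}=0$, repeating this gives a contradiction.

If all $r(Z,C,F)$ vanish, then $\im(1-J)$ has finite index in $A_i$ by Proposition \ref{prop:rank}.
The same argument then applies without any assumption on $\tau$.
\end{proof}

\subsection{Descent from Tori}

\begin{lemma}\label{lem:cut}
If $f_0\times\id_{S^1}$ and $f_1\times\id_{S^1}$ are isotopic rel $\Sigma\times S^1$, then $f_0$ and $f_1$ are concordant rel $\Sigma$.
\end{lemma}
\begin{proof}
Lifting gives an isotopy of $X\times\R$, fixed on $\Sigma\times\R$, which carries the smooth structure defined by $f_0$ to the one defined by $f_1$.
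Cut it off outside a large compact set using Theorem \ref{thm:deform}(2).
We obtain a smooth structure which is the first one near $-\infty$, is the second one near $X\times\{0\}$ and is standard on $\Sigma\times\R$.
Restrict it to $X\times[-c,0]$ for large $c$.
\end{proof}

\begin{lemma}\label{lem:five}
If $f_0\times\id_{\R^k}$ and $f_1\times\id_{\R^k}$ are isotopic for some $k$, then so are $f_0\times\id_{T^5}$ and $f_1\times\id_{T^5}$.
\end{lemma}
\begin{proof}
Let $k\ge5$.
The reductions defined by $f_i\times\id_{\R^k}$ and $f_i\times\id_{T^k}$ are both pulled back from the same reduction of $\tau X\oplus\R^k$.
By Theorem \ref{thm:LR}, isotopy over $\R^k$ and isotopy over $T^k$ are each equivalent to the equivalence of the two reductions of $\tau X\oplus\R^k$.
It suffices to show that this condition for $k+1$ implies it for $k$.

Apply Lemma \ref{lem:cut} to $X\times T^k$, with $\Sigma$ empty, to get a concordance from $f_0\times\id_{T^k}$ to $f_1\times\id_{T^k}$.
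Let $T_0\subseteq T^k$ be the complement of an open disk.
For each stratum $Z$, the map $\Wh(Z\times T_0)\to\Wh(Z\times T^k)$ is onto, because the relative homology group is $H_{1-k}^{\Gamma_Z}(Z;\bK)=0$.
So the realization in Lemma \ref{lem:action} can be carried out over $X\times T_0$, relative to the boundary.
It follows that $f_1\times\id$ is isotopic to a smoothing which equals $f_0\times\id$ over the disk.
Restrict the reductions to $X\times\{t\}$, with $t$ in the disk.
\end{proof}

The following contains Theorem \ref{thm:main}(2).

\begin{prop}\label{prop:finite}
Assume the hypotheses of Theorem \ref{thm:main}(2), and let $f_0$ be any smoothing.
Only finitely many smoothings $f$ have $f\times\id_{\R^k}$ isotopic to $f_0\times\id_{\R^k}$ for some $k$.
\end{prop}
\begin{proof}
Let $\Sigma$ be the union of the strata of dimension at most $3$; these are all minimal.
By uniqueness of smoothings of $\Sigma/G$, every smoothing is isotopic to one rel $\Sigma$.
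Let $\mc K$ be a set of such representatives for the smoothings in question.

By Lemma \ref{lem:five}, each $f\in\mc K$ admits an isotopy, and hence a concordance $W_f$, from $f_0\times\id_{T^5}$ to $f\times\id_{T^5}$.
It determines a smoothing of $(\Sigma/G)\times T^5\times I$ relative to the boundary.
Such smoothings form a finite group under stacking, in which reflection gives inverses.
Suppose $W_f$ and $W_{f'}$ determine the same element.
Then the reflection of $W_f$ followed by $W_{f'}$ can be isotoped, fixing its ends, to a concordance rel $\Sigma\times T^5$.
So the $f\times\id_{T^5}$ lie in finitely many concordance classes rel $\Sigma\times T^5$.

Suppose that $j\ge1$ and that the $f\times\id_{T^j}$ lie in finitely many concordance classes rel $\Sigma\times T^j$.
They all have $\tau=0$, so they lie in finitely many isotopy classes rel $\Sigma\times T^j$ by Proposition \ref{prop:fibers}.
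By Lemma \ref{lem:cut}, the $f\times\id_{T^{j-1}}$ lie in finitely many concordance classes rel $\Sigma\times T^{j-1}$.
By downward induction, $\mc K$ meets finitely many concordance classes rel $\Sigma$.
Each of these is finite by Proposition \ref{prop:fibers}.
\end{proof}

\section{Stabilizing by Nontrivial Representations}\label{sec:rho}

In this section, $G$ is cyclic of odd order $m>1$.
We let $V$ be a representation of dimension $2k\ge4$ which is \emph{free}, meaning that $G$ acts freely on the unit sphere $SV$, and we put $L=SV/G$.
Let $O(V)$ and $T(V)$ be the colimits over $n$ of the groups of equivariant isometries and equivariant homeomorphisms of $V\oplus\R^n$.
Passing to the colimit over free representations gives a map $BO_\fr\to BT_\fr$, and passing to the colimit over all representations gives $BO_\all\to BT_\all$.
Under Whitney sum, these form a square of infinite loop maps.

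\subsection{Bundles over Spheres}
Write $\widetilde{\Top}$ for block homeomorphisms, $\Top^b$ for bounded homeomorphisms and $\mc G$ for homotopy automorphisms.
We quote the following.

\begin{theorem}\label{thm:bounded}\leavevmode
\begin{enumerate}
\item \textup{\cite{AH77,AH80}} For large $n$, the group of homeomorphisms of $(V/G)\times\R^n$ which fix $\R^n$ pointwise is homotopy equivalent to $\Top^b(L\times\R^{n+1})$, compatibly with stabilization.
\item \textup{\cite[17A]{Wall}} For $i\ge2$, $\pi_i(\mc G(L)/\widetilde{\Top}(L))$ is the structure group of $L\times D^i$ relative to the boundary.
\item \textup{\cite{WW88}, \cite[Sections 1.4 and 2.4]{WW01}} For $i\ge1$, $\pi_i(\mc G(L)/\Top^b(L\times\R^\infty))$ is the corresponding structure group with decoration $\langle-\infty\rangle$.
\end{enumerate}
\end{theorem}

When $\dim L=3$, part (2) uses the $5$-dimensional $s$-cobordism theorem for finite fundamental groups \cite{FQ}.
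Rationally, $B\mc G(L)$ has only one homotopy group, in degree $2k$, and it is detected by the Euler class.
The surgery groups of $\Z[G]$ are finitely generated and rationally independent of the decoration.
They are finite in odd degrees, and in degree $2q$ the multisignature identifies them rationally with the $(-1)^q$-eigenspace of conjugation on the representation ring \cite[13A]{Wall}.
The surgery sequence now shows that the structure groups are finite for odd $i$.
For $i=2j$, they are rationally extensions of $L_{2j}(\Z)$ by the reduced group $\tilde L_{2k+2j}(\Z[G])$.

Let $\tilde B$ be the universal cover of the classifying space for equivariant block bundles with fiber $SV$.
The group $T(V)$ is the semidirect product of $\Top$ and the subgroup fixing $\R^\infty$.
Passing from equivariant homeomorphisms to homeomorphisms of the quotient changes homotopy groups only by finite groups.
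We conclude that $BT(V)$ and $\tilde B$ have finitely generated homotopy groups which are finite in odd degrees, and that
\begin{equation}\label{eq:ranks}
\operatorname{rank}\pi_iBT(V)=\operatorname{rank}\pi_i(BO\times\tilde B).
\end{equation}

A block bundle $x$ over a triangulated manifold $B$ can be coned off to a locally linear $G$-manifold $D(x)$ with fixed set $B$.
Put $c(x)=\tau D(x)|_B-\tau B$, a bundle with group $T(V)$.
By thickening complexes to manifolds, $c$ becomes a natural transformation on finite complexes.
It takes the sphere bundle of a vector bundle back to that vector bundle.

We attach three invariants to $x\in\pi_{2j}\tilde B$, following Cappell--Weinberger \cite{CW}.
Let $e(x)$ be its Euler number, which is zero unless $j=k$.
Let $p(x)$ be the Pontryagin number of $c(x)$, which is zero unless $j$ is even.
Some number $t>0$ of copies of $\partial D(x)$ bounds an oriented free $G$-manifold.
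Gluing gives a closed $G$-manifold $Y$, and for $g\ne1$ we set
\[
\sigma_g(x)=\frac{\Sign(g,Y)}{t\,a_g(V)},\qquad a_g(V)=\prod_\lambda\frac{\lambda(g)+1}{\lambda(g)-1}\neq0.
\]
The product is over the characters in $V$, with multiplicity.
The $g$-signature of a closed free $G$-manifold vanishes \cite[14B]{Wall}.
So $\sigma_g$ is a well defined bordism invariant, and is therefore additive.

The function $g\mapsto\sigma_g(x)$ lies in the space $R_j$ of Galois equivariant functions $\phi:G\setminus\{1\}\to\Q(\zeta_m)$ with $\phi(g^{-1})=(-1)^j\phi(g)$.
On the image of $\tilde L_{2k+2j}(\Z[G])$, the function $a_g(V)\sigma_g$ is the multisignature up to sign.
The invariant $p$ detects the normal invariant in $L_{2j}(\Z)\otimes\Q$.
Hence we have an isomorphism
\begin{equation}\label{eq:invariants}
(e,p,\sigma):\pi_{2j}\tilde B\otimes\Q\xrightarrow{\ \cong\ }\pi_{2j}K(\Q,2k)\oplus(L_{2j}(\Z)\otimes\Q)\oplus R_j.
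\end{equation}

Let $\eta$ be a $G$-vector bundle over $S^{2j}$, with $G$ acting trivially on the base.
Write the complement of $\eta^g$ as a sum of complex bundles $\eta_\mu$ on which $G$ acts by characters $\mu$, and put
\[
s_g(\eta)=\sum_\mu\Phi_j(\mu(g))\,\langle\operatorname{ch}_j\eta_\mu,[S^{2j}]\rangle,\qquad
\Phi_j(z)=\frac{d^j}{dt^j}\log\frac{ze^{2t}+1}{ze^{2t}-1}\Big|_{t=0}.
\]
In the $G$-signature theorem \cite{AS}, a component $S^{2j}$ of the fixed set of $g$ with normal bundle $\eta$ and normal representation $U$ contributes $a_g(U)s_g(\eta)$.

\begin{lemma}\label{lem:signature}
Let $\rho$ be any representation.
Suppose $c(x)\oplus\rho$ is topologically isomorphic to a $G$-vector bundle $\eta$, up to summands $\R^n$.
Then $\sigma_g(x)=s_g(\eta)$ for all $g\ne1$.
\end{lemma}
\begin{proof}
By restricting the action, we may assume that $g$ generates $G$.
We may then assume $\rho^G=0$.
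The hypothesis gives a linear reduction of $\tau D(x)\oplus\rho\oplus\R^n$ for some $n$.
Over the boundary, where the action is free, this is a stable reduction of the tangent bundle of $\partial D(x)/G$.
That manifold has dimension at least $5$, so the reduction comes from a smooth structure.
Choose the free manifold in the definition of $Y$ to be smooth with this structure on its boundary.
Then $\tau Y\oplus\rho\oplus\R^n$ has a linear reduction which is stably $\eta$ on each fixed sphere.

Write $\rho$ as a sum of characters.
For a summand $\mu$ of order $d$, let $\Sigma_\mu$ be the Fermat curve of degree $d$, with $G$ acting on one homogeneous coordinate through $\mu$.
It has $d$ fixed points, each with tangent representation $\mu$, and $\mu(G)$ acts freely elsewhere.
Obstruction theory on the free cells shows that $T\Sigma_\mu\oplus\R^2$ has the product bundle $\mu$ as a summand.
Let $K$ be the connected sum of two copies of $\mathbb{CP}^2$ and two copies of $S^1\times S^3$, with trivial action.
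It has signature $2$ and Euler characteristic $0$, so it has a nowhere zero vector field.

For large $l$, the tangent bundle of $Q=\prod_\mu\Sigma_\mu\times K^l$ therefore has $\rho\oplus\R^n$ as a summand.
So $\tau(Y\times Q)$ has a linear reduction, and by Theorem \ref{thm:LR} it comes from a $G$-smoothing.
Let $b$ be the number of fixed points of $\prod_\mu\Sigma_\mu$.
The fixed set of $Y\times Q$ is homeomorphic to $tb$ copies of $S^{2j}\times K^l$, and its normal bundle is pulled back from the complement of $\eta^G$ in $\eta$.
The smooth $G$-signature theorem and the topological invariance of rational Pontryagin classes give
\[
\Sign(g,Y\times Q)=tb\,2^l a_g(V)a_g(\rho)s_g(\eta),\qquad\Sign(g,Q)=b\,2^la_g(\rho)\ne0.
\]
The lemma follows from the multiplicativity of the $g$-signature.
\end{proof}

A bundle with group $T(V)$ has an Euler class in degree $2k$, namely that of the complement of its fixed subbundle.
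This spherical fibration is oriented, since equivariant self-maps of $SV$ have degree $1$ modulo $m$.
For $m$ prime, part (2) of the next proposition appears in \cite{WangStable}, where it is deduced from \cite{CW,Ewing,MR88,MR89}.

\begin{prop}\label{prop:spheres}\leavevmode
\begin{enumerate}
\item The map $(y,x)\mapsto y\oplus c(x)$, followed by stabilization and the Euler class, gives isomorphisms
\[
\pi_*(BO\times\tilde B)\otimes\Q\cong\pi_*BT(V)\otimes\Q\cong\pi_*(BT_\fr\times K(\Z,2k))\otimes\Q.
\]
\item The map $\pi_{2j}BO_\fr\otimes\Q\to\pi_{2j}BT_\fr\otimes\Q$ is injective for $j\ge2$ and has kernel $\mc E$ for $j=1$.
\item If the image in $\pi_{2j}BT_\all\otimes\Q$ of an element of $\pi_{2j}BT_\fr\otimes\Q$ comes from $BO_\all$, then the element comes from $BO_\fr$.
\end{enumerate}
\end{prop}
\begin{proof}
If $y\oplus c(x)$ is trivial, its fixed subbundle shows that $y$ is rationally zero.
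After passing to a multiple, $c(x)$ is trivial.
Then $e(x)=p(x)=0$, and $\sigma(x)=0$ by Lemma \ref{lem:signature}.
So the first map in (1) is injective by \eqref{eq:invariants}, and bijective by \eqref{eq:ranks}.
Replacing $D(x)$ by $D(x)\times D\rho$ for a free representation $\rho$ preserves $p$.
It also preserves $\sigma$, as one sees from the manifold $Y\times\prod_\mu\Sigma_\mu$.
Once $k+\frac12\dim\rho>j$, there is no Euler number.
The second isomorphism now follows from \eqref{eq:invariants}.

In particular, an element $y\oplus c(x)$ of $\pi_{2j}BT_\fr\otimes\Q$ is determined by $y$, $p(x)$ and $\sigma(x)$.
For a vector bundle, $\sigma_g=s_g$.
So (2) follows from Lemma \ref{lem:ewing}.

For (3), we may subtract $y$, pass to a multiple and assume $c(x)\oplus\rho\cong\eta$.
Write $\eta=\bigoplus_{d\mid m}\eta_{(d)}$, where $\eta_{(d)}$ involves the characters of order $d$.
For every nontrivial subgroup $H$, the $G$-bundle $\eta^H=\bigoplus_{d\mid[G:H]}\eta_{(d)}$ is topologically trivial.
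So $p(\eta^H)=0$, and Lemma \ref{lem:signature} for the trivial block bundle gives $s_g(\eta^H)=0$.
By induction on $d$, both $p$ and all $s_g$ vanish on $\eta_{(d)}$ for each proper divisor $d$ of $m$.
Thus $p(x)=p(\eta_{(m)})$ and $\sigma_g(x)=s_g(\eta)=s_g(\eta_{(m)})$.
So $c(x)$ agrees with $\eta_{(m)}$ in $\pi_{2j}BT_\fr\otimes\Q$.
\end{proof}

\subsection{Bundles over the Fixed Set}
Let $X$ be semifree, and let $M$ be a closed fixed component with normal bundle $\nu$ and normal representation $V$.
Let $\Pi$ be the group of isotopy classes of topological $G$-bundle automorphisms of $TM\oplus\nu\oplus\R^\infty$.
It is the fundamental group of a component of the space of maps $M\to BT(V)$.
Let $\Pi_0\le\Pi$ be the image of the linear automorphisms.
Let $\Pi_1\le\Pi$ consist of the classes which become linear after adding some representation.

The group $\Pi$ acts on the classes of linear reductions of this bundle.
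Two reductions lie in the same orbit exactly when their vector bundles are isomorphic.
The stabilizer of the standard reduction is $\Pi_0$.
So $\Pi_1/\Pi_0$ is the set of reductions in its orbit which become standard after adding a representation.

An equivariant block automorphism $\varphi$ of $S\nu$ can be coned off to a $G$-homeomorphism of $D\nu$ fixing $M$.
Let $d\varphi\in\Pi$ be the induced automorphism of the tangent microbundle along $M$.

\begin{lemma}\label{lem:gauge}
If $\ell(M)=0$, then $\Pi_1/\Pi_0$ is finite.
If $\ell(M)>0$, there is a block automorphism $\varphi$ such that some positive power of $d\varphi$ lies in $\Pi_1$ and no positive power lies in $\Pi_0$.
\end{lemma}
\begin{proof}
The rationalization $R$ of $BT_\fr\times K(\Z,2k)$ is a product of Eilenberg--MacLane spaces.
The map $BT(V)\to R$ gives a homomorphism
\[
\delta:\Pi\to\bigoplus_jH^{2j-1}(M;\pi_{2j}BT_\fr\otimes\Q)\oplus H^{2k-1}(M;\Q),
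\]
which is computed from characteristic classes of mapping tori.
The space $BT(V)$ has finite fundamental group and finitely generated homotopy groups.
By Proposition \ref{prop:spheres}(1) and obstruction theory, $\delta$ has finite kernel and its image is a lattice.

Let $\mc L$ be the sum of $H^{2k-1}(M;\Q)$ and the image of $\bigoplus_jH^{2j-1}(M;\pi_{2j}BO_\fr\otimes\Q)$.
A rational infinite loop map is determined by its effect on homotopy groups.
So Proposition \ref{prop:spheres}(3) gives $\delta(\Pi_1)\subseteq\mc L$.
Conversely, if $\delta(\gamma)\in\mc L$, then a power of $\gamma$ is linear in $BT_\fr$, and therefore lies in $\Pi_1$.
By Proposition \ref{prop:spheres}(2), the Pontryagin and Chern characters identify $\mc L$ with
\[
\bigoplus_iH^{4i-1}(M;\Q)\ \oplus\ \frac{H^{\mathrm{odd}}(M;\Q)^\Lambda}{H^1(M;\Q)\otimes\mc E}\ \oplus\ H^{2k-1}(M;\Q).
\]
The automorphisms of $TM\oplus\R^\infty$ span the first summand.
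Hence the span of $\delta(\Pi_0)$ has codimension $\ell(M)$ in $\mc L$.
This proves the first statement.

The characteristic classes of $y\oplus c(x)$ define a map $BO\times\tilde B\to R$, which is a rational equivalence by Proposition \ref{prop:spheres}(1).
Applying $c$ to the mapping torus of $\varphi$ and adding $TM$ gives the mapping torus of $d\varphi$.
So the target of $\delta$ is spanned by the classes $\delta(d\varphi)$ together with the first summand above.
If $\ell(M)>0$, we can therefore choose $\varphi$ with $\delta(d\varphi)$ in $\mc L$ but not in the span of $\delta(\Pi_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cyclic}]
The triples are $(X,C,M)$ with $1\neq C\le G$ and $M$ a component of $X^G$, and $N=G$ acts trivially.
Note that $P_d=0$ when $d$ is a prime power.
So $r(X,C,M)>0$ for some $C$ exactly when $M$ satisfies (1) or (2).
These two cases follow from Theorem \ref{thm:main}(1).

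Suppose $\ell(M)>0$.
Then $\dim M\ge1$ and $\dim X\ge5$.
Take $\varphi$ from Lemma \ref{lem:gauge}.
The manifold $(S\nu/G)\times\R$ has finitely many smoothings, so after replacing $\varphi$ by a power we may assume that $\varphi\times\id_\R$ is equivariantly isotopic to a diffeomorphism.
By isotopy extension, the cone on $\varphi$ extends to a $G$-homeomorphism $h$ of the total space of $\nu$ which is a diffeomorphism outside a compact set.
After passing to a further power, $d\varphi$ becomes linear on adding some representation $\rho$.

Consider the linear reductions of $\tau\nu\oplus\rho\oplus\R^\infty$ which are standard outside a compact set, up to compactly supported equivalence.
Those whose restriction to $M$ is equivalent to the standard one form a finite set, because the action is free off $M$ and $\Top/O$ has finite homotopy groups.
The homeomorphism $h$ permutes this set.
So some $h^t$ with $t>0$ fixes the standard class.

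Identify $\nu$ with a tubular neighborhood of $M$.
Transporting its smooth structure by $h^{ti}$ defines a smoothing $f_i$ of $X$ for each $i\ge0$.
By Theorem \ref{thm:LR}, $f_i$ becomes trivial after multiplying by $\rho\oplus\R^n$ for large $n$.
(If $X$ has boundary, we use the version of that theorem relative to a collar, over which the reductions and their equivalences are standard.)
The stable reductions of the $f_i$ along $M$ are the distinct cosets $(d\varphi)^{ti}\Pi_0$.
So no two of the $f_i$ are isotopic.

For the converse, assume that no component satisfies (1), (2) or (3).
Let $f$ be stably trivial and consider its stable reduction along a component $M$.
The part with trivial action is stably $TM$.
Each normal eigenbundle has rank $k_\lambda$ and is stably isomorphic to $\nu_\lambda$.
Only finitely many complex bundles over $M$ have a given rank and given Chern classes.
So these reductions lie in finitely many orbits of $\Pi$.
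The number $\ell(M)$ is the same for each of the normal bundles that occur.
Applying Lemma \ref{lem:gauge} to one stably trivial smoothing in each orbit, we see that only finitely many reductions occur along $M$.

A stable reduction over $X^G$ has only finitely many extensions to $X$, again because $\Top/O$ has finite homotopy groups.
So the stably trivial smoothings determine finitely many reductions of $\tau X\oplus\R^\infty$.
By Theorem \ref{thm:LR}, smoothings with the same reduction become isotopic after multiplying by some $\R^n$.
Proposition \ref{prop:finite} shows that each reduction comes from only finitely many smoothings.
\end{proof}

\appendix
\section{Cyclotomic Computations}

\subsection{The Involution on $K_1$ and $K_{-1}$}
The following is a version of the computations in \cite{MR88} and \cite[Appendix A]{Wang}.

\begin{lemma}\label{lem:cyclotomic}
Let $C$ be cyclic of order $m>1$.
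As representations of $\operatorname{Aut}(C)$, we have $\theta_1(C)\cong U_m$, $\theta_0(C)=0$ and $\theta_{-1}(C)\cong P_m$.
The untwisted duality acts as $-1$ on $U_m$ and as complex conjugation on $P_m$.
\end{lemma}
\begin{proof}
Formula \eqref{eq:chern} for a point gives $K_q(\Z[C])\otimes\Q\cong\bigoplus_{C'\le C}\theta_q(C')$.
By induction on $m$, it suffices to decompose the left side accordingly over the divisors $d$ of $m$.
The group $\tilde K_0(\Z[C])$ is finite, and $K_1(\Z[C])\otimes\Q\cong\bigoplus_{1<d\mid m}U_d$ \cite{Bass}.
Duality sends a unit $u$ to $\bar u^{-1}$, and $\bar u/u$ is a root of unity.
This settles $q=0$ and $q=1$.

For $q=-1$, we use Carter's exact sequence \cite{CarterLoc}
\[
0\to K_0(\Z)\to K_0(\Q[C])\oplus\bigoplus_{p\mid m}K_0(\Z_p[C])\to\bigoplus_{p\mid m}K_0(\Q_p[C])\to K_{-1}(\Z[C])\to0.
\]
It comes from a square of rings with involution, so it respects automorphisms of $C$ and duality; see also \cite[Appendix A]{Wang}.
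The group $K_0(\Q_p[C])$ has a basis consisting of the primes over $p$ in the fields $\Q(\zeta_d)$ with $d\mid m$.
The image of $K_0(\Z_p[C])$ is isomorphic to the part with $p\nmid d$.
The group $K_0(\Q[C])$ has one invariant generator for each $d$.
Taking the alternating sum of these representations gives $K_{-1}(\Z[C])\otimes\Q\cong\bigoplus_{1<d\mid m}P_d$.
The dual of a $\Q_p[C]$-module is isomorphic to its pullback along inversion of $C$.
So duality acts on $K_{-1}(\Z[C])$ as the element $-1\in(\Z/m)^\times$, which is complex conjugation.
\end{proof}

\subsection{The Atiyah--Singer Coefficients}
For $m$ prime, the next lemma is due to Ewing \cite{Ewing}.

\begin{lemma}\label{lem:ewing}
Let $G$ be cyclic of odd order $m>1$.
Let $u$ be a rational valued function on the faithful characters with $u(\bar\lambda)=(-1)^ju(\lambda)$.
Then $\sum_\lambda u(\lambda)\Phi_j(\lambda(g))=0$ for all $g\ne1$ if and only if either $u=0$, or $j=1$ and $u\in\mc E$.
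\end{lemma}
\begin{proof}
We have
\[
\Phi_1(z)=\frac{-4}{z-z^{-1}}=\frac{4}{z^2-1}-\frac{4}{z-1}.
\]
So the sum vanishes when $j=1$ and $u(\lambda^2)=u(\lambda)$.

For the converse, note that $\Phi_j(e^{i\theta})$ is a nonzero constant multiple of the $(j-1)$-st derivative of $\csc\theta=\sum_{n\in\Z}(-1)^n/(\theta+n\pi)$.
Put $\theta=2\pi a/m$ and $l=2a+nm$.
Since $m$ is odd, $\Phi_j(\zeta_m^a)$ is a nonzero constant multiple of $\sum_{l\equiv2a\ (m)}(-1)^ll^{-j}$.
Let $\chi$ be a Dirichlet character modulo $m$ with $\chi(-1)=(-1)^j$.
Then $\sum_a\chi(a)\Phi_j(\zeta_m^a)$ is a nonzero multiple of
\[
\sum_{l\ge1}(-1)^l\chi(l)l^{-j}=\big(2^{1-j}\chi(2)-1\big)L(j,\chi).
\]
Since $L(j,\chi)\ne0$, this vanishes only when $j=1$ and $\chi(2)=1$.

Identify the faithful characters with $(\Z/m)^\times$.
Letting $g$ run over the generators of $G$ gives $\sum_au(a)\Phi_j(\zeta_m^{ab})=0$ for all units $b$.
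Taking Fourier transforms in $b$, we find that $u=0$ if $j\ge2$.
If $j=1$, then $u$ is a combination of characters with $\chi(2)=1$, so $u\in\mc E$.
\end{proof}

\end{document}
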